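\documentclass[leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\usepackage{hyperref}

\renewcommand\leq{\leqslant}
\newcommand\ol{\overline}
\newcommand\eoe{\leavevmode\unskip\nobreak\hfill\quad$\diamond$}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{comment}[theorem]{Comment}
\newtheorem{example}[theorem]{Example}

\title{Lattice-ordered groups of equivariant automorphisms\\
  and regular entailment relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
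  Building on work of Paul \citet{Lor1953}, \citet*{CLN2019} have shown
  that the distributive lattice~$H$ generated by a regular entailment
  relation for an ordered group~$G$ is a lattice-ordered group. We give a
  short constructive proof of their theorem. The automorphisms of~$H$ that
  commute with the action of~$G$ form a group; regularity implies that this
  group is closed under pointwise meets and joins; evaluation at~$0$ then
  identifies it with~$H$. No reduction to linear orders and no Grothendieck
  group are needed. The same proof applies to a noncommutative group, where
  it gives a necessary and sufficient condition, strictly weaker than
  Lorenzen's regularity.
\end{abstract}

\section*{Introduction}

Orders are partial, and lattices need not have a least or a greatest
element. The group~$G$ is commutative, except in Section~\ref{sec:nc}. A
group law on a lattice is \emph{compatible} if its left and right
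translations preserve meets and joins; the resulting structure is a
lattice-ordered group, or \emph{$\ell$-group}.

\citet{Lor1951} presents a distributive lattice by listing the inequalities
$\bigwedge A\leq\bigvee B$ that hold between finite sets of generators; such
a list is now called an entailment relation. When the generators form a
group, one may ask whether the group law extends to the lattice.
\citet{Lor1953} obtains such an extension for the relations that he derives
from systems of ideals. \citet*{CLN2019} single out the axiom responsible
for this, the ``regularity'' of \citet{Lor1950}, and prove the following as
their main result (their Theorem~3.4).

\begin{theorem*}
  The distributive lattice~$H$ generated by a regular entailment relation
  for an ordered group~$G$ carries exactly one compatible group law that
  makes the natural map $G\to H$ a morphism of ordered groups.
\end{theorem*}

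Our purpose is to prove this directly from the presentation of~$H$. Rather
than construct a group law, we use one that is already there: composition in
the group~$E$ of those automorphisms of~$H$ that commute with the
translations by~$G$. The key step is that for $f,g\in E$, the pointwise meet
$f\wedge g$ is again an automorphism, with inverse $f^{-1}\vee g^{-1}$.

\subsection*{Earlier proofs}

\citet[\S\S~2--3]{CLN2019} first describe the entailment relation obtained
by forcing an element to be positive. This takes five lemmas, a delicate
verification of cut, and the fundamental theorem of entailment relations.
They deduce that one may compute as if the elements at hand were linearly
ordered, and from this that the monoid of finite meets is cancellative.
Finally they put a lattice structure on its Grothendieck group and identify
the result with~$H$. The same route is taken in \citealt[\S~1]{CLN2021}.

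The shortest earlier argument that we know of is in
\citealt[\S~7]{CLN2021}; it draws on \citealt{Lor1952}, and does not need
commutativity. It extends regularity from the generators to~$H$, introduces
two families of lattice quotients, and compares them in order to justify
reasoning by cases on $a\leq b$ or $b\leq a$. It then remains to define the
group operations on~$H$ and to check their equations by reduction to the
linearly preordered case, a step that is only indicated there.

We keep the first step of that argument. The quotients, the case
distinctions, and the verification of the group axioms are replaced by a
second use of this same step and by the two computations of
Lemma~\ref{lem:meet}. Comment~\ref{com:credit} says more precisely what is
borrowed. For the content of Lorenzen's articles, we rely on the two
articles just discussed.

\subsection*{Outline of the article}

Section~\ref{sec:entrel} recalls the definitions and lets $G$ act on~$H$.
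Section~\ref{sec:aut} proves the theorem (Theorem~\ref{th:main}) without
appeal to any result in the literature, and obtains cancellativity as a
corollary. Section~\ref{sec:nc} deals with noncommutative groups.

All arguments are constructive in the sense of Bishop. In particular,
neither equality nor entailment is assumed to be decidable.

\section{Distributive lattices and regular entailment relations}
\label{sec:entrel}

\subsection{Regular entailment relations}

The letters $A,B,A',B'$ denote nonempty finitely enumerated subsets of~$G$.
In an entailment, a comma stands for union and an element for its singleton.

\begin{definition}[{\citealp[Definitions~2.1 and~2.3]{CLN2019}}]
  An \emph{unbounded entailment relation} for a set~$G$ is a relation
  $A\vdash B$ such that
  \begin{alignat*}{2}
    \tag*{\textit{R0}}&a\vdash a&\text{(reflexivity);}\\
    \tag*{\textit{R1}}&\text{if $A\vdash B$, then $A,A'\vdash B,B'$}
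      &\text{(monotonicity);}\\
    \tag*{\textit{R2}}&\text{if $A\vdash B,c$ and $A,c\vdash B$, then
      $A\vdash B$}&\qquad\text{(transitivity).}
  \end{alignat*}
  If $G$ is an ordered group, the relation is \emph{regular} when moreover,
  for all $a,b,x,y\in G$,
  \begin{alignat*}{2}
    \tag*{\textit{R3}}&\text{if $a\leq_G b$, then $a\vdash b$}
      &\qquad\text{(preservation of order);}\\
    \tag*{\textit{R4}}&\text{if $A\vdash B$, then $x+A\vdash x+B$}
      &\text{(equivariance);}\\
    \tag*{\textit{R5}}&x+a,y+b\vdash y+a,x+b&\text{(regularity).}
  \end{alignat*}
\end{definition}

\subsection{The generated lattice and its translations}

The distributive lattice~$H$ \emph{generated by}~$\vdash$ has a
generator~$\ol a$ for each $a\in G$, and a relation
\[
  \bigwedge_{a\in A}\ol a\leq\bigvee_{b\in B}\ol b
\]
for each entailment $A\vdash B$. The \emph{natural map} $G\to H$ is
$a\mapsto\ol a$. We shall repeatedly check inequalities on generators, in
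the following way.

\begin{lemma}\label{lem:gen}
  Let $p$ and~$q$ be lattice morphisms $H\to H$, or maps $H\times H\to H$
  that are lattice morphisms in each variable separately. If $p\leq q$ holds
  when the arguments are generators, then it holds everywhere. The same is
  true of $p=q$.
\end{lemma}

\begin{proof}
  In one variable, $\{\,u\in H\mid p(u)\leq q(u)\,\}$ is closed under
  $\wedge$ and~$\vee$ and contains the generators, so it is~$H$. In two
  variables, apply this to the first variable while the second is a
  generator, and then to the second variable. An equality is a pair of
  inequalities.
\end{proof}

From here to the end of Section~\ref{sec:aut}, $\vdash$ is a regular
entailment relation for an ordered group~$G$. For $x\in G$,
Property~\textit{R4} says that $\ol a\mapsto\ol{x+a}$ respects the defining
relations of~$H$. It therefore extends to a lattice morphism
$\tau_x\colon H\to H$, the \emph{translation} by~$x$. The equalities
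$\tau_x\tau_y=\tau_{x+y}$ and $\tau_0=\mathrm{id}_H$ hold on generators,
hence everywhere, so that the translations are automorphisms and commute
with one another.

\section{The \texorpdfstring{$\ell$}{l}-group of equivariant automorphisms}
\label{sec:aut}

\subsection{Regularity for equivariant automorphisms}

\begin{definition}
  An automorphism of the lattice~$H$ is \emph{equivariant} if it commutes
  with every~$\tau_x$. We denote by~$E$ the group of equivariant
  automorphisms under composition.
\end{definition}

The group~$E$ contains the translations. Since $\ol a=\tau_a(\ol0)$, every
$f\in E$ satisfies
\begin{equation}\label{eq:value}
  f(\ol a)=\tau_a\bigl(f(\ol0)\bigr)\qquad(a\in G).
\end{equation}
This formula lets the generator~$\ol a$ become the operator, and so allows
regularity to pass from the translations to the whole of~$E$.

\begin{lemma}\label{lem:reg}
  For all $f,g\in E$ and $u,v\in H$,
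  \begin{equation}\label{eq:reg}
    f(u)\wedge g(v)\leq g(u)\vee f(v).
  \end{equation}
\end{lemma}

\begin{proof}
  As $H$ is distributive, both sides of~\eqref{eq:reg} are lattice morphisms
  in~$u$ and in~$v$ separately. For given $f$ and~$g$, it therefore suffices
  by Lemma~\ref{lem:gen} to consider $u=\ol a$ and $v=\ol b$.

  If $f=\tau_x$ and $g=\tau_y$, this is Property~\textit{R5}. So
  \eqref{eq:reg} holds for any two translations and all $u,v\in H$.

  Now let $f,g\in E$ be arbitrary, and put $s=f(\ol0)$ and $t=g(\ol0)$.
  By~\eqref{eq:value} and the case of translations,
  \[
    f(\ol a)\wedge g(\ol b)=\tau_a(s)\wedge\tau_b(t)
    \leq\tau_b(s)\vee\tau_a(t)=f(\ol b)\vee g(\ol a).\qedhere
  \]
\end{proof}

\subsection{Meets and joins of equivariant automorphisms}

Meets and joins of maps $H\to H$ are taken pointwise. In an arbitrary
distributive lattice, the meet of two automorphisms need not be bijective:
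consider the identity and the exchange of coordinates in
$\mathbb Z\times\mathbb Z$. Inequality~\eqref{eq:reg} rules this out.

\begin{lemma}\label{lem:meet}
  If $f,g\in E$, then $f\wedge g$ and $f\vee g$ belong to~$E$, and
  $(f\wedge g)^{-1}=f^{-1}\vee g^{-1}$.
\end{lemma}

\begin{proof}
  Put $h=f\wedge g$ and $k=f^{-1}\vee g^{-1}$, and let $w\in H$. Apply
  \eqref{eq:reg} to $f,g$ with $(u,v)=(g^{-1}w,f^{-1}w)$, and to
  $f^{-1},g^{-1}$ with $(u,v)=(fw,gw)$. This gives
  \[
    fg^{-1}w\wedge gf^{-1}w\leq w\leq g^{-1}fw\vee f^{-1}gw.
  \]
  Since $f$, $g$, and their inverses are lattice morphisms, distributivity
  yields
  \begin{align*}
    hkw&=(w\vee fg^{-1}w)\wedge(gf^{-1}w\vee w)
        =w\vee(fg^{-1}w\wedge gf^{-1}w)=w,\\
    khw&=(w\wedge f^{-1}gw)\vee(g^{-1}fw\wedge w)
        =w\wedge(f^{-1}gw\vee g^{-1}fw)=w.
  \end{align*}
  Thus $h$ and~$k$ are mutually inverse. Both preserve the order, so they
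  are lattice automorphisms. They are equivariant because
  $\tau_xh=\tau_xf\wedge\tau_xg=f\tau_x\wedge g\tau_x=h\tau_x$. Hence
  $f\wedge g$ and $f^{-1}\vee g^{-1}$ belong to~$E$. Replacing $f$ and~$g$
  by their inverses shows that $f\vee g$ does too.
\end{proof}

\subsection{The group law on the generated lattice}

\begin{theorem}[{\citealp[Theorem~3.4]{CLN2019}}]\label{th:main}
  Let $G$ be an ordered group and $H$ the distributive lattice generated by
  a regular entailment relation for~$G$. Then $H$ carries exactly one
  compatible group law that makes the natural map $G\to H$ a morphism of
  ordered groups. This law is commutative.
\end{theorem}

\begin{proof}
  \emph{Existence.} By Lemma~\ref{lem:meet}, the group~$E$ is a lattice for
  the pointwise operations. It is an $\ell$-group: we have
  $(f\wedge g)h=fh\wedge gh$ by definition, $h(f\wedge g)=hf\wedge hg$
  because $h\in E$ preserves meets, and likewise for joins. Consider the
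  lattice morphism
  \[
    \varepsilon\colon E\longrightarrow H,\qquad f\longmapsto f(\ol0).
  \]
  It is injective, because $f(\ol0)$ determines~$f$ on the generators
  by~\eqref{eq:value}. It is surjective, because its image is a sublattice
  containing each $\varepsilon(\tau_a)=\ol a$. So $\varepsilon$ is a lattice
  isomorphism, and it carries composition to a compatible group law~$+$
  on~$H$. The natural map preserves the order by Property~\textit{R3}, and
  $\ol a+\ol b=\varepsilon(\tau_a\tau_b)=\ol{a+b}$.

  \emph{Uniqueness and commutativity.} Two laws as in the statement are
  lattice morphisms in each variable and agree on generators, so they are
  equal by Lemma~\ref{lem:gen}. For the same reason, $u+v=v+u$ for all
  $u,v\in H$.
\end{proof}

\begin{remark}
  The proof tells how to compute. Given a lattice term for~$u$, we obtain
  $\varepsilon^{-1}(u)$ by substituting~$\tau_a$ for each~$\ol a$, and we
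  invert it by Lemma~\ref{lem:meet}. For example, if
  $u=\bigvee_{i=1}^n\bigwedge_{a\in A_i}\ol a$, then
  \[
    u+v=\bigvee_{i=1}^n\bigwedge_{a\in A_i}\tau_a(v)
    \qquad\text{and}\qquad
    -u=\bigwedge_{i=1}^n\bigvee_{a\in A_i}\ol{-a}.
  \]
  The results do not depend on the chosen term because $\varepsilon$ is
  injective.\eoe
\end{remark}

\begin{comment}\label{com:credit}
  The case of translations in Lemma~\ref{lem:reg} is, with the same proof,
  the commutative case of \citealt[Lemma~7.1]{CLN2021}.
  Inequality~\eqref{eq:reg} is Lorenzen's regularity read for operators, a
  setting that goes back to \citealt{Lor1952}. Recovering a group as the
  permutations that commute with its right translations is a classical form
  of Cayley's theorem. The model for~$E$ is the $\ell$-group of
  automorphisms of a chain, with its pointwise operations, as used by
  \citet{Hol1963}; and the formula for $(f\wedge g)^{-1}$ is the one that
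  holds in every $\ell$-group. What we have not found in the literature is
  the extension of regularity to all equivariant automorphisms, and its use
  in Lemma~\ref{lem:meet} to produce the group law.\eoe
\end{comment}

\subsection{Consequences of the group law: cancellativity}

The \emph{fundamental theorem of unbounded entailment relations}
(\citealp[Satz~7]{Lor1951}; \citealp[Theorem~1]{CeCo2000}; in this form
\citealp[Theorem~2.2]{CLN2019}) states that, in the lattice generated by any
unbounded entailment relation,
\begin{equation}\label{eq:fund}
  \bigwedge_{a\in A}\ol a\leq\bigvee_{b\in B}\ol b
  \quad\text{if and only if}\quad A\vdash B.
\end{equation}
We have not used it so far. It serves to translate facts about~$H$ back into
entailments, and in this way the two facts on which the original proof of
Theorem~\ref{th:main} rests become consequences of that theorem. We write
$A\pm B=\{\,a\pm b\mid a\in A,\ b\in B\,\}$.

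\begin{corollary}[{\citealp[Corollary~2.12]{CLN2019}}]
  Let $\vdash$ be a regular entailment relation for an ordered group.
  \begin{enumerate}
  \item If $A+B\vdash b$ for each $b\in B$, then $A\vdash0$.
  \item The entailments $A\vdash B$, $A-B\vdash0$, and $0\vdash B-A$ are
    equivalent.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Let $\ol A$ denote the image of~$A$ in the $\ell$-group~$H$. We have
  \[
    \textstyle
    \bigwedge\ol{A+B}=\bigwedge\ol A+\bigwedge\ol B
    \qquad\text{and}\qquad
    \bigwedge\ol{A-B}=\bigwedge\ol A-\bigvee\ol B=-\bigvee\ol{B-A}.
  \]
  The hypothesis of the first item thus gives
  $\bigwedge\ol A+\bigwedge\ol B\leq\bigwedge\ol B$, whence
  $\bigwedge\ol A\leq\ol0$, and $A\vdash0$ by~\eqref{eq:fund}. Again
  by~\eqref{eq:fund}, each entailment of the second item is equivalent to
  $\bigwedge\ol A\leq\bigvee\ol B$.
\end{proof}

\section{The case of a noncommutative group}\label{sec:nc}

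\subsection{A criterion for extending the group law}

Let us now drop commutativity and write~$G$ multiplicatively. The only
change in the proof is that left and right translations must be told apart.
We leave the order of~$G$ aside, since it intervenes only through
Property~\textit{R3}, to make the natural map order-preserving.

\begin{theorem}\label{th:nc}
  Let $\vdash$ be an unbounded entailment relation for a group~$G$ such that
  $A\vdash B$ implies $xAy\vdash xBy$ for all $x,y\in G$, and let $H$ be the
  distributive lattice it generates. The following are equivalent.
  \begin{enumerate}
  \item\label{nc1} $xa,yb\vdash ya,xb$ holds for all $a,b,x,y\in G$.
  \item\label{nc2} $H$ carries a compatible group law that makes the natural
    map a group morphism.
  \end{enumerate}
  The law is then unique.
\end{theorem}

\begin{proof}
  $(\ref{nc1})\implies(\ref{nc2})$. As in Section~\ref{sec:entrel}, there
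  are automorphisms $\tau_x$ and~$\lambda_x$ of~$H$ with
  $\tau_x(\ol a)=\ol{ax}$ and $\lambda_x(\ol a)=\ol{xa}$. Let $E$ be the
  group of automorphisms that commute with every~$\tau_x$. It contains
  the~$\lambda_x$, and \eqref{eq:value} holds with $\ol1$ in place
  of~$\ol0$.

  Inequality~\eqref{eq:reg} for $\tau_x,\tau_y$ at the generators
  $\ol a,\ol b$ follows from $ax,by\vdash ay,bx$, which is an instance
  of~(\ref{nc1}). The proofs of Lemmas~\ref{lem:reg} and~\ref{lem:meet} do
  not use that the~$\tau_x$ belong to~$E$, so they apply as they stand, and
  $E$ is an $\ell$-group. The lattice morphism
  $\varepsilon\colon f\mapsto f(\ol1)$ is injective by~\eqref{eq:value}, and
  surjective because $\varepsilon(\lambda_a)=\ol a$. It carries composition
  to a compatible group law on~$H$ with
  $\ol a\cdot\ol b=\varepsilon(\lambda_a\lambda_b)=\ol{ab}$. Uniqueness
  follows from Lemma~\ref{lem:gen}.

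  $(\ref{nc2})\implies(\ref{nc1})$. Any four elements of an $\ell$-group
  satisfy
  \begin{align*}
    xa\wedge yb&\leq x(a\vee b)\wedge y(a\vee b)=(x\wedge y)(a\vee b)\\
    &=(x\wedge y)a\vee(x\wedge y)b\leq ya\vee xb.
  \end{align*}
  Apply this to generators of~$H$ and use~\eqref{eq:fund}.
\end{proof}

\subsection{Comparison with Lorenzen's regularity}

For a noncommutative group, regularity in the sense of Lorenzen is the
condition
\begin{equation}\label{eq:lor}
  xa,by\vdash xb,ay\qquad(a,b,x,y\in G),
\end{equation}
and it is under this hypothesis that the group law is obtained in
\citealt[\S~7]{CLN2021}. A particular case of~\eqref{eq:lor} is
$y^{-1}xa,b\vdash y^{-1}xb,a$; multiplying on the left by~$y$ gives
Condition~(\ref{nc1}) of Theorem~\ref{th:nc}. So that theorem contains the
earlier noncommutative result. The following example shows that its
hypothesis is strictly weaker.

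\begin{example}
  Let $G$ be the group of increasing bijections of~$\mathbb Q$, and let
  $A\vdash B$ mean that $\min_{a\in A}a(t)\leq\max_{b\in B}b(t)$ for all
  $t\in\mathbb Q$. This is an unbounded entailment relation, invariant under
  composition on either side. It satisfies Condition~(\ref{nc1}): if
  $a(t)\leq b(t)$, then $xa(t)\leq xb(t)$, and otherwise $yb(t)\leq ya(t)$.
  But \eqref{eq:lor} fails for
  \[
    a(t)=2t,\qquad b(t)=t,\qquad x(t)=t-3,\qquad y(t)=t-2,
  \]
  since $xa(1)=by(1)=-1$, whereas $xb(1)=ay(1)=-2$.\eoe
\end{example}

\end{document}
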